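\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_{\ell}}
\newcommand{\Ash}{A^{\natural}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
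\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The structure theorem for holonomic complexes]{A short proof of the structure theorem for holonomic complexes on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Schnell, every component of a cohomology support locus of a holonomic complex on a complex abelian variety is a linear subvariety, and contains a torsion point in the case of geometric origin. We give a simpler proof. Linearity follows by differentiating a shortest linear relation among monodromy functions and computing a winding number. The torsion points then come from one Frobenius element. Transcendence theorems, o-minimality and Hodge modules are not needed.
\end{abstract}
\maketitle

\section{Overview of the paper}

\subsection{Introduction}

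Fix a complex abelian variety $A$ of dimension $g$. The line bundles with integrable connection on $A$ form an algebraic group $\Ash$ of dimension $2g$. For a complex $\M$ of algebraic $\Dmod_A$-modules and a point $x=(L,\nabla)$ of $\Ash$, write
\[
 H^k(\M,x)=\HH^k\bigl(A,\DR_A(\M\otimes_{\shO_A}(L,\nabla))\bigr),
\]
with the de Rham complex of a module in degrees $-g,\dots,0$. The \emph{cohomology support loci} of $\M$ are
\[
 S^k_m(\M)=\{\,x\in\Ash \mid \dim H^k(\M,x)\geq m\,\}.
\]

Schnell \cite{Sch11,Sch15} determined the shape of these sets when $\M$ is \emph{holonomic}, meaning bounded with holonomic cohomology sheaves. His proof rests on two theorems of Simpson \cite{Sim}. The first classifies the subvarieties of $\Ash$ that remain algebraic in the space of characters of $\pi_1(A)$. The second produces torsion points by transcendental number theory, and Schnell verifies its hypotheses with mixed Hodge modules.

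We keep Simpson's and Schnell's plan of comparing two algebraic structures. What changes is the two hard steps. The first is reduced to two short elementary lemmas, and the second is replaced by a direct Galois argument.

\begin{note}
The closest earlier work is the following.
\begin{enumerate}
\item Simpson's classification has been reproved by Oswal \cite{Osw}, using o-minimality, and by Pila and Tsimerman \cite{PT}, using the Ax--Schanuel theorem for commutative algebraic groups. Our argument needs no comparable input. It has been compared in detail with these two proofs, but not with the text of Simpson's original one.
\item Differentiating a shortest relation, as in Lemma~\ref{lem:independent}, is the classical argument behind the Kolchin--Ostrowski theorem \cite{Kol}. Lemma~\ref{lem:constant} is a form of the classical fact that invariant forms on $\Ash$ have no residues. The observation here is that these two facts suffice.
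\item The use of the Galois action on $\ell$-adic characters for this problem is due to Esnault and Kerz \cite{EK}. They treat arithmetic complexes on much more general varieties, using Bogomolov's homotheties, $\ell$-adic analysis and Faltings' theorem. None of the three is required once linearity is known. Kr\"amer and Weissauer \cite{KW} had earlier used arithmetic models to show that rank one local systems of geometric origin are torsion.
\end{enumerate}
\end{note}

\subsection{Results about constructible complexes}

Put $\Lambda=\pi_1(A,0)$. The characters $\rho\colon\Lambda\to\CC^*$ are the points of the torus $\Char(A)=\Spec\CC[\Lambda]$, and each defines a local system $\CC_\rho$. For a bounded constructible complex $E$ of $\CC$-vector spaces on $A$, set
\[
 S^k_m(E)=\{\,\rho\in\Char(A)\mid \dim\HH^k(A,E\otimes\CC_\rho)\geq m\,\}.
\]

\begin{definition}
Let $f\colon A\to B$ be a surjective homomorphism of abelian varieties with connected kernel. Any translate of $f^*\Char(B)$ in $\Char(A)$, or of $f^*B^\natural$ in $\Ash$, is called a \emph{linear subvariety}. It is \emph{arithmetic} if it contains a torsion point.
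\end{definition}

\begin{theorem}[Schnell]\label{thm:c}
The set $S^k_m(E)$ is a union of finitely many linear subvarieties. They can be taken arithmetic when $E$ is a semisimple perverse sheaf of geometric origin.
\end{theorem}

Geometric origin is meant in the sense of \cite[6.2.4]{BBD}; the definition is recalled in \S\ref{subsec:geometric}.

\subsection{Results about holonomic complexes}

Theorem~\ref{thm:c} follows from its counterpart for $\Dmod$-modules, which is the main theorem.

\begin{theorem}[Schnell]\label{thm:h}
Let $\M$ be a holonomic complex on $A$, and let $k,m\in\ZZ$.
\begin{enumerate}
\item[(a)] The set $S^k_m(\M)$ is a union of finitely many linear subvarieties of $\Ash$.
\item[(b)] Its irreducible components are arithmetic when $\M$ is a semisimple regular holonomic $\Dmod_A$-module of geometric origin.
\end{enumerate}
\end{theorem}

Monodromy gives an isomorphism of complex Lie groups $\Phi\colon\Ash\to\Char(A)$. Semicontinuity shows that $S^k_m(\M)$ is Zariski closed on both sides of $\Phi$, so the substance of (a) is in the next statement.

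\begin{theorem}\label{thm:closure}
Let $Z\subseteq\Ash$ be an irreducible closed algebraic subvariety.
\begin{enumerate}
\item[(a)] The Zariski closure of $\Phi(Z)$ in $\Char(A)$ is a translate of a subtorus.
\item[(b)] If $\Phi(Z)$ is Zariski closed, then $Z$ is linear.
\end{enumerate}
\end{theorem}

Part (b) is \cite[Theorem~3.1(c)]{Sim}, and part (a) is a case of \cite[Theorem~1.3]{PT}. Both are proved from scratch in \S\S\ref{subsec:monodromy}--\ref{subsec:closure}. Theorem~\ref{thm:h} is then proved in \S\S\ref{subsec:structure}--\ref{subsec:geometric}. No result from \cite{Sch11,Sch15,Sim} is assumed.

As a supplement, \S\ref{subsec:codim} derives Schnell's second main result without his Fourier--Mukai transform for Rees modules. Write $S^k=S^k_1$.

\begin{theorem}[Schnell]\label{thm:t}
A holonomic complex $\M$ has no cohomology sheaves in positive degrees if and only if $\codim S^k(\M)\geq 2k$ for all $k$. It has none in negative degrees if and only if $\codim S^k(\M)\geq-2k$ for all $k$.
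\end{theorem}

\section{Subvarieties of the moduli space}

\subsection{Monodromy functions}\label{subsec:monodromy}

Forgetting the connection gives an exact sequence of algebraic groups \cite[Chapter~I]{MM}
\[
 0\to H^0(A,\Omega^1_A)\to\Ash\xrightarrow{\ \pi\ }\Ah\to0,
\]
where $\Ah$ is the dual abelian variety. The kernel is a vector space, so $\pi$ induces an isomorphism of fundamental groups.

For $\lambda\in\Lambda$, let $e_\lambda\colon\Ash\to\CC^*$ be the monodromy along $\lambda$. Under $\Phi$, these functions are the monomial basis of $\CC[\Lambda]$. Each $e_\lambda$ is a holomorphic homomorphism. The form
\[
 \omega_\lambda=de_\lambda/e_\lambda
\]
is therefore translation invariant, and hence \emph{algebraic} on $\Ash$.

Fix an irreducible closed algebraic subvariety $Z\subseteq\Ash$. We regard its function field $\CC(Z)$, and the restrictions of the $e_\lambda$, as lying in the field of meromorphic functions on the smooth locus of $Z$, which is connected.

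\begin{lemma}\label{lem:constant}
If the restriction of $e_\lambda$ to $Z$ belongs to $\CC(Z)$, then it is constant.
\end{lemma}

\begin{proof}
Choose a smooth dense Zariski open set $U\subseteq Z$ on which $e_\lambda$ is regular, and a normal projective compactification $X$ of $U$. Let $D$ be a prime divisor contained in $X\setminus U$. At a general point of $D$, both $X$ and $D$ are smooth, and the rational map $\pi\colon X\dashrightarrow\Ah$ is defined because $\Ah$ is projective. Take a small disc transverse to $D$ at such a point. Its boundary $\gamma$ is a loop in $U$, and the order of $e_\lambda$ along $D$ is the winding number of $e_\lambda\circ\gamma$.

The loop $\pi\circ\gamma$ bounds a disc in $\Ah$, so $\gamma$ is contractible in $\Ash$. As $e_\lambda$ maps all of $\Ash$ to $\CC^*$, the winding number is zero. Thus $e_\lambda$ has no poles on $X$, and is constant.
\end{proof}

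\begin{lemma}\label{lem:independent}
Suppose that no quotient $e_{\lambda_i}/e_{\lambda_j}$ with $i\neq j$ is constant on $Z$. Then $e_{\lambda_1},\dots,e_{\lambda_n}$ are linearly independent over $\CC(Z)$.
\end{lemma}

\begin{proof}
Otherwise take a nontrivial relation with the least number $p$ of terms; clearly $p\geq2$. After renumbering and dividing by the first term, it reads
\[
 1=\sum_{j=2}^p f_j\,e_{\mu_j},\qquad f_j\in\CC(Z)^*,\quad\mu_j=\lambda_j-\lambda_1.
\]
Applying a rational vector field $\xi$ on $Z$ gives
\[
 0=\sum_{j=2}^p\bigl(\xi f_j+f_j\,\omega_{\mu_j}(\xi)\bigr)e_{\mu_j}.
\]
The coefficients lie in $\CC(Z)$, since the $\omega_{\mu_j}$ are algebraic. By minimality of $p$, they all vanish. In particular $\xi(f_2e_{\mu_2})=0$ for every $\xi$, so $f_2e_{\mu_2}$ is constant. Then $e_{\mu_2}\in\CC(Z)$, and Lemma~\ref{lem:constant} makes it constant, contrary to the hypothesis.
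\end{proof}

\subsection{Zariski closures}\label{subsec:closure}

Lemma~\ref{lem:independent} tells us exactly which Laurent polynomials vanish on $\Phi(Z)$.

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
(a) Let $\Lambda_0\subseteq\Lambda$ be the subgroup of those $\lambda$ for which $e_\lambda$ is constant on $Z$. Pick $z\in Z$. Then $\Phi(Z)$ lies in
\[
 Y=\{\,\rho\in\Char(A)\mid\rho(\lambda)=e_\lambda(z)\text{ for all }\lambda\in\Lambda_0\,\},
\]
a translate of an algebraic subgroup. On $Y$, any element of $\CC[\Lambda]$ agrees with a linear combination of monomials whose exponents are distinct modulo $\Lambda_0$. If it vanishes on $\Phi(Z)$, the coefficients of this combination are zero by Lemma~\ref{lem:independent}, so it vanishes on $Y$. Hence $Y$ is the Zariski closure of $\Phi(Z)$. It is connected because $Z$ is, and so it is a translate of a subtorus.

(b) Now $T=z^{-1}Z$ is an algebraic subgroup of $\Ash$, and $\Phi(T)$ is a subtorus. The image $\pi(T)$ is an abelian subvariety of $\Ah$. By duality it equals $f^*\widehat B$, for a surjection $f\colon A\to B$ with connected kernel. The kernel of $T\to\pi(T)$ is an algebraic subgroup of a complex vector space, hence a linear subspace. So $T$ and $f^*B^\natural$ both map onto $f^*\widehat B$ with contractible fibers, and they have the same fundamental group inside $\pi_1(\Ash)=\pi_1(\Ah)$. Both correspond to subtori of $\Char(A)$, and a subtorus is determined by its fundamental group. Therefore $T=f^*B^\natural$.
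\end{proof}

\section{Results about cohomology support loci}

\subsection{Structure theorem}\label{subsec:structure}

We need the loci to be closed in both Zariski topologies. This is standard, and is also the first step in \cite{Sch11}; we include the proofs.

Let $R$ be a finitely generated $\CC$-algebra, and $C$ a bounded complex of $R$-modules with finitely generated cohomology. Then the set of closed points
\begin{equation}\label{eq:semi}
 \{\,x\in\Spec R\mid\dim H^k(C\otimes^{\mathbf L}_R R/\mathfrak m_x)\geq m\,\}
\end{equation}
is Zariski closed. Indeed, $C$ may be replaced by a bounded above complex of free modules of finite rank. The condition then becomes $\operatorname{rk}d^{k-1}(x)+\operatorname{rk}d^k(x)\leq\operatorname{rk}C^k-m$.

\begin{lemma}\label{lem:betti}
For a bounded constructible complex $E$, the set $S^k_m(E)$ is Zariski closed in $\Char(A)$.
\end{lemma}

\begin{proof}
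Let $R=\CC[\Lambda]$, let $\mathcal L$ be the tautological rank one local system of $R$-modules on $A$, and put $C=\mathbf R\Gamma(A,E\otimes_\CC\mathcal L)$. By \eqref{eq:semi}, it suffices to check that $C$ has finitely generated cohomology, and that the natural maps
\[
 C\otimes^{\mathbf L}_R R/\mathfrak m_\rho\to\mathbf R\Gamma(A,E\otimes\CC_\rho)
\]
are isomorphisms. Both properties are preserved by shifts and cones in $E$. There is a finite triangulation of $A$ such that the cohomology sheaves of $E$ are constant on the open simplices \cite{Loj}. We may thus assume that $E$ is the constant sheaf on an open $d$-simplex, extended by zero. Then $C=R[-d]$, and both properties are clear.
\end{proof}

\begin{lemma}\label{lem:derham}
For a holonomic complex $\M$, the set $S^k_m(\M)$ is Zariski closed in $\Ash$.
\end{lemma}

\begin{proof}
Let $P^\natural$ be the universal line bundle with relative connection on $A\times\Ash$, and consider
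\[
 \FM_A(\M)=\mathbf Rp_{2*}\DR_{A\times\Ash/\Ash}(p_1^*\M\otimes P^\natural).
\]
Over an affine open set $\Spec R\subseteq\Ash$, compute this with a finite affine cover of $A$. The result is a bounded complex $C$ of flat $R$-modules, whose fiber at $x$ is the \v Cech--de Rham complex computing $H^\bullet(\M,x)$. Algebraic and analytic de Rham cohomology agree here, by GAGA and passage to direct limits of coherent sheaves.

By \eqref{eq:semi}, it remains to see that $C$ has finitely generated cohomology. For this we may take $\M$ to be a single coherent $\Dmod_A$-module. If $\M=\Dmod_A\otimes_{\shO_A}\mathscr F$ with $\mathscr F$ coherent over $\shO_A$, the relative de Rham complex resolves the coherent sheaf $p_1^*(\Omega^g_A\otimes\mathscr F)\otimes P^\natural$, and the claim holds because $p_2$ is proper. Every coherent $\Dmod_A$-module has a left resolution by modules of this form. Since $\FM_A$ has bounded amplitude, the general case follows.
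\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}(a)]
The analytic de Rham complex $E=\DR_A(\M)$ is constructible, by Kashiwara's theorem \cite[Theorem~4.6.3]{HTT}. Analytically $L=\shO_A\otimes_\CC\ker\nabla$, so the de Rham complex of $\M\otimes(L,\nabla)$ is $E\otimes_\CC\ker\nabla$. Hence
\begin{equation}\label{eq:compare}
 \Phi\bigl(S^k_m(\M)\bigr)=S^k_m(E).
\end{equation}
By the two lemmas, $S^k_m(\M)$ and $S^k_m(E)$ are algebraic sets. The irreducible components of an algebraic set are those of the underlying analytic set, so $\Phi$ carries components to components. Each of them is linear by Theorem~\ref{thm:closure}(b).
\end{proof}

\subsection{Objects of geometric origin}\label{subsec:geometric}

The simple perverse sheaves \emph{of geometric origin} \cite[6.2.4]{BBD} are those obtained from the constant sheaf on a point in finitely many steps of the following kind. Apply one of the six operations $\mathbf Rf_*$, $\mathbf Rf_!$, $f^*$, $f^!$, $\otimes$, $\mathbf R\mathcal Hom$ to objects already obtained, and take a simple constituent of a perverse cohomology sheaf. A semisimple perverse sheaf is of geometric origin if its simple summands are. A regular holonomic module is of geometric origin if its de Rham complex is.

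We use the comparison between the \'etale and classical topologies \cite[6.1.2]{BBD}. For a complex variety $X$, the functor
\[
 \mathrm D^b_c(X_{\text{\'et}},\Ql)\to\mathrm D^b_c(X(\CC),\Ql)
\]
is fully faithful, and commutes with the six operations and with perverse cohomology. Call the objects in its image \emph{\'etale}. The functor preserves simple perverse sheaves: these are intermediate extensions of irreducible local systems, and the topological fundamental group has dense image in the \'etale one. So the constituents of an \'etale perverse sheaf are \'etale.

If $X$ is defined over $F\subseteq\CC$, each $\sigma\in\Aut(\CC/F)$ acts on the scheme $X$. It transports an \'etale object $E$ to an \'etale object $\sigma E$ with isomorphic cohomology groups.

\begin{lemma}\label{lem:periodic}
Identify $\CC$ with $\Ql$ by any field isomorphism, and let $E$ be a semisimple perverse sheaf of geometric origin. Then $E$ is \'etale. There is a finitely generated field $F\subseteq\CC$ such that every $\sigma\in\Aut(\CC/F)$ satisfies $\sigma^nE\simeq E$ for some $n\geq1$.
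\end{lemma}

\begin{proof}
Choose $F$ so that the finitely many varieties and morphisms used to construct the summands of $E$ are defined over $F$. Both claims hold for the constant sheaf on a point. Suppose that they hold for the inputs of one step. The perverse cohomology sheaf formed in that step is then \'etale and fixed by a power of $\sigma$, because $\sigma$ commutes with operations defined over $F$. This power permutes the finitely many isomorphism classes of constituents, and a further power fixes each of them.
\end{proof}

Write $T_pA=\Lambda\otimes\ZZ_p$ for the Tate module, so that $\pi_1^{\text{\'et}}(A,0)=\prod_pT_pA$.

\begin{lemma}\label{lem:frobenius}
If the abelian variety $A$ is defined over a finitely generated field $F\subseteq\CC$, there is $\sigma\in\Aut(\CC/F)$ such that $\sigma^n-1$ is injective on $T_\ell A$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Extend $A$ to an abelian scheme over a normal finitely generated $\ZZ[1/\ell]$-algebra with fraction field $F$. Let $A_0$ be the fiber at a closed point, with residue field $\mathbb F_q$. Let $\sigma$ be an extension to $\CC$ of a Frobenius element at this point. It acts on $T_\ell A\simeq T_\ell A_0$ as the Frobenius endomorphism $\varphi$ of $A_0$. By \cite[\S19 and \S21]{Mum},
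\[
 \det(\sigma^n-1\mid T_\ell A)=\deg(\varphi^n-1)=\#A_0(\mathbb F_{q^n})\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}(b)]
Put $E=\DR_A(\M)$ and $S=S^k_m(E)$. By part (a) and \eqref{eq:compare}, the irreducible components of $S$ have the form
\[
 Z_i=\rho_iG_i\qquad(1\leq i\leq s),
\]
where $G_i$ is the torus of characters trivial on $\pi_1(K_i)$, for an abelian subvariety $K_i\subseteq A$. It is enough to show that $\rho_i$ has finite order on $\pi_1(K_i)$. Indeed, $\pi_1(K_i)$ is a direct summand of $\Lambda$, so this restriction then extends to a torsion character of $\Lambda$, which lies in $Z_i$.

\emph{Choice of $\ell$.} The values of the $\rho_i$ generate a finitely generated subring of $\CC$. By Noether normalization they are integral over a ring $\ZZ[1/N][t_1,\dots,t_d]$, with the $t_j$ algebraically independent. Take a prime $\ell\nmid N$. Send the $t_j$ to algebraically independent elements of $\ZZ_\ell$, and extend this to an isomorphism $\CC\simeq\Ql$. Each $\rho_i$ now belongs to the group $U$ of characters whose values are $\ell$-adic units. These are precisely the continuous characters of $\pi_1^{\text{\'et}}(A,0)$, or equivalently the \'etale local systems of rank one.

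\emph{Choice of $\sigma$.} Enlarge the field $F$ of Lemma~\ref{lem:periodic} so that $A$ and all the $K_i$ are defined over it as abelian varieties. Take $\sigma$ as in Lemma~\ref{lem:frobenius}, and replace it by a power so that $\sigma E\simeq E$. It acts on $U$ by the group automorphism $\rho\mapsto\rho\circ\sigma^{-1}$, which preserves each $G_i\cap U$. It also preserves $S\cap U$, because $\sigma(E\otimes\CC_\rho)\simeq E\otimes\CC_{\sigma\rho}$.

\emph{The components are permuted.} The group $G_i\cap U$ contains the torsion points of $G_i$, so it is Zariski dense in $G_i$. Taking Zariski closures in
\[
 \bigcup_i\rho_i\,(G_i\cap U)=S\cap U=\bigcup_i(\sigma\rho_i)(G_i\cap U)
\]
shows that $S$ is the union of the $s$ irreducible closed sets $(\sigma\rho_i)G_i$. These must be its $s$ components. Thus $\sigma$ permutes the sets $Z_i\cap U$. After passing to a power once more, we have $\sigma\rho_i\in Z_i$ for all $i$.

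\emph{Conclusion.} The restriction of $\rho_i$ to $\prod_pT_pK_i$ is now $\sigma$-invariant. So $\rho_i$ is trivial on $(\sigma-1)T_\ell K_i$, which has finite index in $T_\ell K_i$ because $\sigma-1$ is injective. The image of $\prod_{p\neq\ell}T_pK_i$ under $\rho_i$ is finite as well, since the units of a finite extension of $\mathbb Q_\ell$ contain an open pro-$\ell$ subgroup. Hence $\rho_i$ has finite order on $\pi_1(K_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
By the Riemann--Hilbert correspondence \cite[\S7.2]{HTT}, we have $E\simeq\DR_A(\M)$ for a regular holonomic complex $\M$. Apply \eqref{eq:compare} and Theorem~\ref{thm:h}.
\end{proof}

\subsection{Codimension bounds}\label{subsec:codim}

The proof of the main theorem is complete, and we turn to the supplement. It starts from generic vanishing, due to Kr\"amer and Weissauer \cite{KW} and to Schnell; \cite{BSS} has a short topological proof. We use Schnell's observation that the characteristic variety is generically finite over the space of one-forms, but apply it only to connections on the trivial bundle.

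\begin{proposition}\label{prop:gv}
If $\M$ is a holonomic $\Dmod_A$-module and $k\neq0$, then $S^k(\M)\neq\Ash$.
\end{proposition}

\begin{proof}
Let $R=\CC[\partial_1,\dots,\partial_g]$ be the ring of invariant differential operators. The de Rham complex of $\M\otimes(\shO_A,d+\omega)$ is the Koszul complex of the operators $\partial_i+\omega(\partial_i)$ on $\M$. Its hypercohomology is therefore computed by the derived fiber, at $-\omega\in\Spec R$, of the complex of $R$-modules $\mathbf R\Gamma(A,\M)$. It suffices to show that the $R$-modules $H^j(A,\M)$ are finitely generated, and torsion for $j>0$. The complex is then generically a free module in degree zero.

Choose a good filtration on $\M$. Then $\gr\M$ is a coherent sheaf on $T^*A=A\times\Spec R$, with support of dimension at most $g$. The projection of this support to $\Spec R$ is proper, and finite over a dense open set. So $H^j(A,\gr\M)$ is finitely generated, and torsion for $j>0$. Both properties pass to its subquotient $\gr H^j(A,\M)$. They then pass to $H^j(A,\M)$, whose induced filtration is exhaustive and bounded below.
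\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
Truncation gives, for every holonomic complex,
\begin{equation}\label{eq:trunc}
 S^k(\M)\subseteq\bigcup_jS^{k-j}(\shH^j\M).
\end{equation}
For the two ``only if'' statements, it therefore suffices to prove $\codim S^k(\M)\geq2|k|$ when $\M$ is a module. As in \cite{Sch11}, we push forward. By Theorem~\ref{thm:h}, after twisting $\M$, a given component of $S^k(\M)$ equals $f^*B^\natural$. Its codimension is $2r$, where $r=\dim A-\dim B$. The direct image $f_+\M=\mathbf Rf_*\DR_{A/B}(\M)$ is holonomic \cite[Theorem~3.2.3]{HTT}, with cohomology in degrees $-r,\dots,r$. The projection formula gives $S^k(f_+\M)=B^\natural$. By \eqref{eq:trunc} and Proposition~\ref{prop:gv}, this forces $\shH^kf_+\M\neq0$. Hence $|k|\leq r$.

For the converses, first let $\N$ be a nonzero holonomic module. The functor $\FM_A$ is an equivalence between the bounded derived categories of coherent $\Dmod_A$-modules and of coherent sheaves on $\Ash$ \cite{Lau,Rot}, so $\FM_A(\N)\neq0$. Let $Z$ be a component of its support $\bigcup_kS^k(\N)$. It is linear, say of codimension $2r$. We claim that
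\begin{equation}\label{eq:extreme}
 Z\subseteq S^{-r}(\N)\cap S^r(\N).
\end{equation}
Represent $\FM_A(\N)$ by a minimal free complex over the local ring of $\Ash$ at the generic point of $Z$. Its cohomology has finite length. Its term of degree $k$ is nonzero exactly when $Z\subseteq S^k(\N)$, which requires $|k|\leq r$. Let $a$ be the lowest degree with a nonzero term, and $b$ the lowest degree with nonzero cohomology. The cokernel of $d^{b-1}$ has depth zero and projective dimension at most $b-a$. The Auslander--Buchsbaum formula gives $b-a\geq2r$. So $a=-r$ and $b=r$, proving \eqref{eq:extreme}.

Now let $\N=\shH^n\M$ be the highest nonzero cohomology sheaf of $\M$. For general $x\in Z$, the bounds already proved give $H^{n+r+1}(\tau_{<n}\M,x)=0$. So $H^{n+r}(\M,x)$ surjects onto $H^r(\N,x)\neq0$, and $Z\subseteq S^{n+r}(\M)$. The hypothesis $\codim S^{n+r}(\M)\geq2(n+r)$ then yields $n\leq0$.

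If instead $\N=\shH^n\M$ is the lowest one, then $H^{n-r-1}(\tau_{>n}\M,x)=0$ for general $x\in Z$. So $H^{-r}(\N,x)\neq0$ injects into $H^{n-r}(\M,x)$. The hypothesis $\codim S^{n-r}(\M)\geq2(r-n)$ yields $n\geq0$.
\end{proof}

\begin{note}
By Nakayama's lemma, $\bigcup_{k\geq n}\Supp\shH^k\FM_A(\M)=\bigcup_{k\geq n}S^k(\M)$. The same holds for the dual complex, with $S^{-k}$ in place of $S^k$. Since all these sets have even codimension, Theorem~\ref{thm:t} is equivalent to Schnell's formulation using the perverse coherent t-structure with supporting function $\lfloor\frac12\codim\rfloor$.
\end{note}

\begin{thebibliography}{Sch15}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BSS]{BSS} B. Bhatt, C. Schnell, and P. Scholze, \emph{Vanishing theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math. \textbf{24} (2018); arXiv:1702.06395.

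\bibitem[EK]{EK} H. Esnault and M. Kerz, \emph{Arithmetic subspaces of moduli spaces of rank one local systems}, Camb. J. Math. \textbf{8} (2020); arXiv:1902.02961.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, and T. Tanisaki, \emph{D-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem[Kol]{Kol} E. R. Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. \textbf{90} (1968), 1151--1164.

\bibitem[KW]{KW} T. Kr\"amer and R. Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. \textbf{24} (2015); arXiv:1111.4947.

\bibitem[Lau]{Lau} G. Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee}, arXiv:alg-geom/9603004.

\bibitem[Loj]{Loj} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 449--474.

\bibitem[MM]{MM} B. Mazur and W. Messing, \emph{Universal extensions and one dimensional crystalline cohomology}, Lecture Notes in Math. 370, Springer, 1974.

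\bibitem[Mum]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Osw]{Osw} A. Oswal, \emph{Bi-algebraicity in the rank one Riemann--Hilbert correspondence via o-minimality}, Adv. Math. \textbf{448} (2024), 109704.

\bibitem[PT]{PT} J. Pila and J. Tsimerman, \emph{Ax--Schanuel and the rank one Riemann--Hilbert correspondence}, arXiv:2610.09714.

\bibitem[Rot]{Rot} M. Rothstein, \emph{Sheaves with connection on abelian varieties}, Duke Math. J. \textbf{84} (1996), 565--598.

\bibitem[Sch11]{Sch11} C. Schnell, \emph{Holonomic complexes on abelian varieties, Part I}, arXiv:1112.3582.

\bibitem[Sch15]{Sch15} C. Schnell, \emph{Holonomic D-modules on abelian varieties}, Publ. Math. IH\'ES \textbf{121} (2015), 1--55.

\bibitem[Sim]{Sim} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 361--401.

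\end{thebibliography}

\end{document}
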